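\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf The Helton--Howe trace formula for homogeneous quotient modules over the ball: singular variety case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a homogeneous ideal whose zero variety has dimension $d$ and arbitrary singularities. We study antisymmetric sums of $2d$ operators on the Drury--Arveson, Hardy and weighted Bergman quotient modules of $I$. All these sums are in the trace class if and only if $I$ is generically reduced along its $d$-dimensional components. For every $I$, their partial traces converge to the Helton--Howe integral over the variety, counted with multiplicities.
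\end{abstract}

\noindent{\bf 2020 MSC}. 47A13, 47B10, 47B35, 46H25

\medskip
\noindent{\bf Key Words}. Quotient module, antisymmetric sum, trace formula, singular variety, transversal jets

\section{Introduction}

Let $\mathbb B$ be the unit ball of $\C^m$ and $\Sp$ its boundary. For $s>0$, let $H_s$ be the Hilbert space with reproducing kernel $(1-\langle z,w\rangle)^{-s}$. The cases $s=1$, $s=m$ and $s>m$ are the Drury--Arveson, Hardy and weighted Bergman spaces. The antisymmetric sum of operators $T_1,\ldots,T_k$ is
$$[T_1,\ldots,T_k]=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,T_{\pi(1)}\cdots T_{\pi(k)}.$$
Helton and Howe \cite{HH} proved that the antisymmetric sum of $2m$ Toeplitz operators on the Bergman space, with smooth symbols $f_j$, is in the trace class, and that its trace is $m!(2\pi i)^{-m}\int_{\mathbb B}df_1\wedge\cdots\wedge df_{2m}$. The weighted spaces are treated in \cite{TWZ}. This paper proves the corresponding theorem for homogeneous quotient modules.

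Let $I$ be a homogeneous ideal of $\cR=\C[z_1,\ldots,z_m]$ whose zero variety $V$ has dimension $d\geq1$. Put $Q=H_s\ominus I$, and let $S_j$ be the compression of $M_{z_j}$ to $Q$. Arveson \cite{Ar} and Douglas \cite{Do} conjectured that the commutators $[S_i^*,S_j]$ belong to the Schatten class $\mathcal L^p$ for $p>d$, and Douglas proposed that $Q$ should carry the index theory of $V$. After much partial progress, including \cite{GW,EE,DTY}, the Schatten estimate was recently proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}.

It follows that an antisymmetric sum of $2d$ module operators and adjoints lies in $\mathcal L^p$ for $p>1$. Whether it lies in $\mathcal L^1$, and what its trace is, are finer questions, since they depend on cancellation among the products of commutators. Y.~Wang and Xia raised them for Hardy quotient modules in \cite{WX1} and answered them in \cite{WX2}. They assume that the ideal consists of all functions vanishing on a variety which is smooth near $\Sp$ and transversal to it. For a cone this says that the projective variety is smooth and reduced. To our knowledge, the singular case has remained open. We settle both questions for all homogeneous ideals.

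Denote by $V_a$ the $d$-dimensional irreducible components of $V$, and by $\mathfrak p_a$ their prime ideals. The multiplicity $\ell_a$ is the length of $(\cR/I)_{\mathfrak p_a}$. Let $\mathcal T$ be the unital $*$-algebra generated by $S_1,\ldots,S_m$. If $T=F(S,S^*)$ for a noncommutative polynomial $F$, we call $F(z,\bar z)$ a symbol of $T$. Let $P_{\leq n}$ be the projection of $Q$ onto its polynomials of degree at most $n$.

\begin{thm}\label{thm:formula}
If $T_1,\ldots,T_{2d}\in\mathcal T$ have symbols $f_1,\ldots,f_{2d}$, then
$$\lim_{n\to\infty}\tr\big(P_{\leq n}[T_1,\ldots,T_{2d}]\big)=\frac{d!}{(2\pi i)^d}\sum_a\ell_a\int_{V_a\cap\mathbb B}df_1\wedge\cdots\wedge df_{2d}.$$
\end{thm}

\begin{thm}\label{thm:class}
The following are equivalent.
\begin{itemize}
\item[(a)] $[T_1,\ldots,T_{2d}]\in\mathcal L^1$ for all $T_1,\ldots,T_{2d}\in\mathcal T$.
\item[(b)] The same holds for all $T_1,\ldots,T_{2d}\in\{S_1,S_1^*,\ldots,S_m,S_m^*\}$.
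\item[(c)] $\ell_a=1$ for every $a$.
\end{itemize}
\end{thm}

In particular, the Helton--Howe formula holds with an ordinary trace for every radical homogeneous ideal.

The method comes from P.~Wang and Zhao \cite{WZ}, who studied lines in the polydisc; see also \cite{FR,GWZ}. They decompose the quotient module by order of vanishing along the line. The blocks which connect different transversal jets cancel in the trace of a commutator, so the jets only contribute a multiplicity. They separate different components by polynomial multipliers.

A singular variety has no group of symmetries that would make such a decomposition explicit. We replace the off-diagonal blocks by bounded nilpotent operators, obtained by rescaling polynomials which vanish on $V$. The key step is Theorem \ref{thm:structure}: up to a negligible error, a rescaled commutator is a Poisson bracket along $V$ plus a commutator of these jet operators. The second term disappears from traces, but not from trace norms. We also use the degreewise estimate of \cite{DFT}, which we quote without proof as Theorem \ref{thm:DFT}.

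Section 2 shows that little of $Q$ lives near the singular locus. Section 3 describes the commutators. Theorems \ref{thm:formula} and \ref{thm:class} are proved in Sections 4 and 5.

\section{Concentration of quotient modules near the zero variety}

Give $\cR$ the Fischer inner product, for which $\partial_j$ is the adjoint of $z_j$. On the space $\cR_n$ of homogeneous polynomials of degree $n$, all the norms above are proportional to the Fischer norm. After rescaling each degree we may therefore identify $Q$ with $\bigoplus_nQ_n$, where $Q_n=\cR_n\ominus I_n$. Let $P_n$ be the projection onto $Q_n$ and put $\tr_nX=\tr(P_nXP_n)$. For large $n$, the dimension $h_n$ of $Q_n$ is a polynomial in $n$, and
\begin{equation}\label{eq:hilbert}
h_n=\frac{n^{d-1}}{(d-1)!}\sum_a\ell_a\deg V_a+O(n^{d-2}).
\end{equation}

With respect to $\cR_n=Q_n\oplus I_n$, write
$$z_j=\begin{pmatrix}A_j&0\\Y_j&R_j\end{pmatrix},\qquad B_{ij}=Y_i^*Y_j.$$
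The relation $[\partial_i,z_j]=\delta_{ij}$ gives
\begin{equation}\label{eq:ccr}
[A_i^*,A_j]=\delta_{ij}-B_{ij},\qquad R_i^*Y_j=Y_jA_i^*,\qquad [R_i^*,R_j]=\delta_{ij}+Y_jY_i^*.
\end{equation}
Let $L$ act on $\cR_n$ as $n+s$. Then $S_j=A_jL^{-1/2}$, and
\begin{equation}\label{eq:comm}
L[S_i^*,S_j]=\delta_{ij}-B_{ij}-S_jS_i^*.
\end{equation}

\begin{thm}[{\cite[Theorem A]{DFT}}]\label{thm:DFT}
For each homogeneous ideal $I$ there is a constant $C$ such that, in the Drury--Arveson norm, the component of $z_jh$ in $I$ has norm at most $C(n+1)^{-1/2}\|h\|$ for all $h\in Q_n$. Equivalently, the operators $Y_j$ are bounded.
\end{thm}

Put $c=m-d$. We write $\Tr$ for the sum of the diagonal entries of an operator matrix. Since $\sum_jA_jA_j^*=n$ on $Q_n$, (\ref{eq:ccr}) and (\ref{eq:hilbert}) give
\begin{equation}\label{eq:trB}
\tr_n\Tr B=mh_n-(n+1)h_{n+1}+nh_n=ch_n+O(n^{d-2}).
\end{equation}

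An operator has degree $k$ if it raises the degree of homogeneous polynomials by $k$. It is \emph{banded} if it is a finite sum of such operators. For a banded $X$ defined on $Q$, the notation $X=O(n^{-t})$ means $\|XP_n\|=O(n^{-t})$. A bounded banded $X$ is \emph{negligible} if
$$\|XP_n\|_2^2=O(n^{d-1-\delta})\quad\text{for some }\delta>0,$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. In that case $\|XP_n\|_1=O(n^{d-1-\delta/2})$. We write $X\equiv X'$ if $X-X'$ is negligible. Negligible operators on $Q$ form a $*$-ideal among the bounded banded ones, and this ideal contains those which are $O(n^{-t})$ with $t>0$.

Let $\sigma$ be the normalized measure on $\Sp$. For $\varphi\in L^\infty(\sigma)$, let $T_\varphi$ be the compression to $Q$ of the Hardy space Toeplitz operator. Then
$$\tr_nT_\varphi=\int\varphi K_n\,d\sigma,\qquad K_n=\sum|e|^2,$$
where $e$ runs over an $L^2(\sigma)$-orthonormal basis of $Q_n$. For $h\in Q$, the component in $I$ of $z_{j_1}\cdots z_{j_k}h$ is
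\begin{equation}\label{eq:expand}
\sum_{l=1}^kR_{j_1}\cdots R_{j_{l-1}}Y_{j_l}A_{j_{l+1}}\cdots A_{j_k}h.
\end{equation}
By (\ref{eq:comm}), (\ref{eq:expand}) and Theorem \ref{thm:DFT}, an element of $\mathcal T$ with symbol $f$ differs from $T_f$ by $O(n^{-1})$. In congruences, a polynomial $f\in\C[z,\bar z]$ will stand for $T_f$.

We use a standard covering bound. If $W$ is an algebraic set of dimension at most $e$ and $0<r\leq R$, then
\begin{equation}\label{eq:cover}
\text{$W$ meets each ball of radius $R$ in a set covered by $C_W(R/r)^{2e}$ balls of radius $r$.}
\end{equation}
This follows from Lelong's lower bound and the degree upper bound for the volume of an algebraic set in a ball \cite{Ch}. The generic projection in the next proof is suggested by \cite{JKS}.

\begin{lem}\label{lem:kernel}
For each positive integer $\nu$, all $n\geq1$ and all $x\in\Sp$,
$$K_n(x)\leq C_\nu n^{m-1}\big(1+n\dist(x,V)^2\big)^{-\nu}.$$
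\end{lem}
\begin{proof}
Put $\rho=\dist(x,V)$. Since $K_n\leq\dim\cR_n$, we may assume $n\rho^2\geq1$. We first find a homogeneous $p\in I$ with no zeros in the ball $B(x,\eta\rho)$, where $\eta>0$ and the bound on $\deg p$ are independent of $x$.

Let $W$ be an irreducible component of $V$, of dimension $e<m$, and let $\pi$ be a random orthogonal projection of rank $e+1$. For $R=2^j\rho$, $j\geq0$, cover $W\cap\{R\leq|w-x|<2R\}$ by $C(R/\eta\rho)^{2e}$ balls of radius $\eta\rho$ centered in this set. For each center $w$, the probability that $|\pi(w-x)|\leq2\eta\rho$ is at most $C(\eta\rho/R)^{2e+2}$. The total probability is at most $C\eta^2\sum_j4^{-j}$, which is less than $1$ for small $\eta$. Also $\ker\pi\cap W=\{0\}$ almost surely. So for some $\pi$, the set $\pi W$ is a hypersurface cone of degree at most $\deg W$, at distance at least $\eta\rho$ from $\pi x$. Compose its equation with $\pi$ and multiply over all $W$. A fixed power of the product lies in $I$, and this is $p$.

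Rotate so that $x=(1,0)\in\C\times\C^{m-1}$, and normalize $p(x)=1$. Factoring $p(1,w)$ on lines through $w=0$ shows that its homogeneous part of degree $j$ has norm $O(\rho^{-j})$. Hence
$$(1-p(1,w))^\nu=\sum_{j=\nu}^{\nu\deg p}g_j(w),\qquad \deg g_j=j,\quad\|g_j\|\leq C\rho^{-j}.$$
For $n\geq\nu\deg p$, the polynomial $z_1^n$ is congruent to $\sum_jz_1^{n-j}g_j$ modulo $I$. Therefore
$$\frac{K_n(x)}{\dim\cR_n}=\frac{\|P_nz_1^n\|^2}{\|z_1^n\|^2}\leq\sum_j\frac{(n-j)!}{n!}\|g_j\|^2\leq C(n\rho^2)^{-\nu}.$$
The finitely many remaining $n$ are absorbed in $C_\nu$.
\end{proof}

Choose $q_1,\ldots,q_c\in\sqrt I$, homogeneous of a common degree $\kappa$, whose differentials are independent at some point of each $V_a$. Generic elements of a large degree will do. Let $J$ be the $m\times c$ matrix $(\partial_jq_\alpha)$, and put
$$G=J^*J,\qquad D=\det G,\qquad G^\sharp=\text{the adjugate of }G.$$
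If $c=0$, put $D=1$. The polynomial $D$ is a sum of squared moduli of homogeneous holomorphic polynomials, so $T_D$ is positive and has degree $0$.

Let $Z$ be the union of $\{0\}$, $V\cap\{D=0\}$ and the components of $V$ of dimension less than $d$. It is an algebraic cone of dimension at most $d-1$. Put
$$\Sigma_a=V_a\cap\Sp\cap\{D\neq0\},\qquad \Sigma=\bigcup_a\Sigma_a.$$
Near a point of $\Sigma_a$, the variety $V$ coincides with the manifold $\{q_1=\cdots=q_c=0\}$. So the $\Sigma_a$ are disjoint connected real analytic manifolds, and $\Sigma=(V\setminus Z)\cap\Sp$.

\begin{prop}\label{prop:conc}
\begin{itemize}
\item[(a)] For $n^{-1/2}\leq R\leq1$,
$$\int\dist(x,V)^2K_n\,d\sigma\leq Cn^{d-2},\qquad\int_{\dist(x,Z)\leq R}K_n\,d\sigma\leq CR^2n^{d-1}.$$
\item[(b)] If $f\in\C[z,\bar z]$ vanishes on $\Sigma$, then $f\equiv0$.
\item[(c)] There is $\gamma>0$ such that $\tr_n\varepsilon(T_D+\varepsilon)^{-1}\leq C\varepsilon^\gamma n^{d-1}$ for $n^{-1/2}\leq\varepsilon\leq1$.
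\item[(d)] If $X$ is bounded and banded and $XT_D\equiv0$, then $X\equiv0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Apply (\ref{eq:cover}) to $Z$ at scale $R$, and then to $V$ at scale $r$. Since both sets are cones, for $r\leq1$ we obtain
$$\sigma\{\dist(\cdot,V)\leq r\}\leq Cr^{2c},\qquad\sigma\{\dist(\cdot,V)\leq r,\ \dist(\cdot,Z)\leq R\}\leq C\max(R,r)^2r^{2c}.$$
Now sum over $r=2^jn^{-1/2}$, using Lemma \ref{lem:kernel} with $\nu=c+2$.

(b) Take $R=n^{-1/4}$. If $\dist(x,V)<R<\dist(x,Z)$, then $\dist(x,\Sigma)\leq2R$, and so $|f(x)|\leq CR$. By (a), the rest of $\Sp$ has $K_n\sigma$-measure $O(n^{d-3/2})$. Thus $\|T_fP_n\|_2^2\leq\int|f|^2K_n\,d\sigma=O(n^{d-3/2})$.

(c) By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there is $\lambda\geq1$ such that $\dist(y,Z)^\lambda\leq CD(y)$ for $y\in V$, $|y|\leq2$. Take $R=\varepsilon^{1/(2\lambda)}$ and $r=\eta\varepsilon^{1/2}$ with $\eta$ small. If $\dist(x,V)<r$ and $\dist(x,Z)>R$, then $D(x)\geq\varepsilon^{1/2}/C$. Jensen's inequality in an eigenbasis of $T_D$, followed by (a), gives
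$$\tr_n\frac{\varepsilon}{T_D+\varepsilon}\leq\int\frac{\varepsilon}{D+\varepsilon}K_n\,d\sigma\leq Cn^{d-1}\Big(\varepsilon^{1/2}+\varepsilon^{1/\lambda}+\frac1{n\varepsilon}\Big).$$

(d) Write $1=T_D(T_D+\varepsilon)^{-1}+\varepsilon(T_D+\varepsilon)^{-1}$. By (c),
\begin{equation}\label{eq:cancel}
\|XP_n\|_2\leq\varepsilon^{-1}\|XT_DP_n\|_2+C\|X\|\varepsilon^{\gamma/2}n^{(d-1)/2}.
\end{equation}
Let $\varepsilon$ be a small negative power of $n$.
\end{proof}

\section{Transversal jets and commutators}

The first lemma is a graded version of the Hilbert--Schmidt form of Fuglede's theorem; compare \cite{We}.

\begin{lem}\label{lem:fuglede}
The operators $(R_kY_j-Y_jA_k)L^{-1/2}$ are negligible. Consequently, $[S_k,B_{ij}]\equiv0$ and $[S_k^*,B_{ij}]\equiv0$.
\end{lem}
\begin{proof}
Drop the indices and put $\Gamma=RY-YA$ and $B_0=Y^*Y$. By (\ref{eq:ccr}),
$$\Gamma^*\Gamma=AB_0A^*-B_0A^*A-A^*AB_0+A^*B_0A+O(1).$$
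Let $\beta_n=\tr_n(B_0A^*A)=O(n^d)$. Since $[A^*,A]$ is bounded,
$$0\leq\tr_n\Gamma^*\Gamma=\beta_{n-1}-2\beta_n+\beta_{n+1}+O(n^{d-1}).$$
Take $r=\lceil\sqrt n\rceil$, multiply this relation at level $n+l$ by $r-|l|$, and sum over $|l|<r$. We get
$$r\tr_n\Gamma^*\Gamma\leq\beta_{n-r}-2\beta_n+\beta_{n+r}+O(r^2n^{d-1})=O(n^d).$$
So the bounded operator $\Gamma L^{-1/2}$ satisfies $\|\Gamma L^{-1/2}P_n\|_2^2=O(n^{d-3/2})$. Finally, $[S_k,B_{ij}]=Y_i^*(R_kY_j-Y_jA_k)L^{-1/2}$, and the other commutator is obtained by taking adjoints.
\end{proof}

Let $\cC$ be the $*$-algebra of bounded banded operators on $Q$ which commute with all $S_j$ and $S_j^*$ modulo negligible operators. It contains the $B_{ij}$ and the $T_f$ with $f$ a polynomial. The latter are central in $\cC$ modulo negligible operators.

\begin{lem}\label{lem:shift}
If $X$ is bounded and has degree $0$, then
$$|\tr_{n+1}X-\tr_nX|\leq Cn^{d-2}\|X\|+C\sum_j\|[X,S_j]P_n\|_1.$$
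\end{lem}
\begin{proof}
Both $\sum S_jS_j^*$ and $\sum S_j^*S_j$ are $1+O(n^{-1})$, and
$$\tr_{n+1}(XS_jS_j^*)=\tr_n(S_j^*S_jX)+\tr_n(S_j^*[X,S_j]).\qedhere$$
\end{proof}

We now define the \emph{jet operators}
$$b_\alpha=q_\alpha(S)L^{1/2},\qquad\alpha=1,\ldots,c.$$
They have degree $\kappa$ and commute with each other. They are nilpotent, because $q_\alpha\in\sqrt I$.

\begin{lem}\label{lem:jet}
Each $b_\alpha$ is bounded, and its commutators with $S_j$ and $S_j^*$ are $O(n^{-1/2})$. The matrix $\Xi=([b_\alpha^*,b_\beta])$ satisfies $\Xi\equiv J^*(1-B)J$.
\end{lem}
\begin{proof}
The commutator estimate follows from (\ref{eq:comm}). Moreover,
\begin{equation}\label{eq:bb}
[b_\alpha^*,b_\beta]=L[q_\alpha(S)^*,q_\beta(S)]+\kappa\,q_\beta(S)q_\alpha(S)^*,
\end{equation}
which is bounded. Write $b=b_\alpha$, and let $F_j$ be the graded projection onto $\ker b^j$. Then $bF_1=0$ and $bF_{j+1}=F_jbF_{j+1}$, so
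$$\|bF_{j+1}\|^2\leq\|b^*F_j\|^2\leq\|bF_j\|^2+\|[b^*,b]\|.$$
Since $b$ is nilpotent, it is bounded. In particular, $q_\alpha(S)=O(n^{-1/2})$.

Now expand (\ref{eq:bb}) by the Leibniz rule, (\ref{eq:comm}) and Lemma \ref{lem:fuglede}. The terms coming from $S_jS_i^*$ are negligible, because $\sum_jz_j\partial_jq_\beta=\kappa q_\beta\equiv0$.
\end{proof}

Introduce the Hermitian polynomial matrices
$$\Pi_\perp=JG^\sharp J^*,\qquad\Pi_\parallel=D\cdot1-\Pi_\perp,\qquad\Pi_H=\Pi_\parallel-D\,(\bar z_iz_j)_{i,j}.$$
The first two are $D$ times complementary projections. They satisfy $\Tr\Pi_\perp=cD$ and $\Pi_\parallel J=0$. For $z\in\Sigma$, let $e_1,\ldots,e_{d-1}$ be an orthonormal basis of the horizontal space $H_z=T_zV\ominus\C z$. Then
\begin{equation}\label{eq:horizontal}
(\Pi_H)_{ij}=D\sum_l\bar e_{l,i}\,e_{l,j}.
\end{equation}

The next proposition says that the normal directions use up the whole trace in (\ref{eq:trB}).

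\begin{prop}\label{prop:tangent}
The operators $X_k=\sum_jY_jT_{(\Pi_\parallel)_{jk}}$ are negligible. Hence $B\Pi_\parallel\equiv0$ and $\Pi_\parallel B\equiv0$.
\end{prop}
\begin{proof}
Put $X=\sum_kX_k^*X_k$. By Lemmas \ref{lem:fuglede} and \ref{lem:jet},
$$X\equiv D\Tr(\Pi_\parallel B)\equiv D^2(\Tr B-c)+D\Tr(G^\sharp\Xi).$$
Therefore
\begin{equation}\label{eq:X}
X=T_D(\Tr B-c)T_D+\sum_{\alpha,\beta}[U_{\alpha\beta},b_\beta]+X_0,\qquad U_{\alpha\beta}=T_{DG^\sharp_{\beta\alpha}}b_\alpha^*,
\end{equation}
where $X_0$ is negligible and every term has degree $0$. Fix $n$ and $n^{-1/2}\leq\varepsilon\leq1$, and put $\varrho=(T_D+\varepsilon)^{-1}$ and $\chi=T_D\varrho$. We multiply (\ref{eq:X}) by $\varrho^2$ and take $\tr_n$.

Since $\Tr B\geq0$ and $0\leq1-\chi^2\leq2\varepsilon\varrho$, the first term gives
$$\tr_n\big(\chi^2(\Tr B-c)\big)\leq\tr_n(\Tr B-c)+2c\tr_n\varepsilon\varrho\leq Cn^{d-1}(n^{-1}+\varepsilon^\gamma),$$
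by (\ref{eq:trB}) and Proposition \ref{prop:conc}(c). For a commutator term,
$$\tr_n\big(\varrho^2[U,b]\big)=\tr_n(\varrho^2Ub)-\tr_{n-\kappa}(\varrho^2Ub)-\tr_n\big([\varrho^2,b]U\big).$$
On the levels between $n-\kappa$ and $n$, the operators $[\varrho^2,b]$ and $[\varrho^2Ub,S_j]$ have norm at most $C\varepsilon^{-3}n^{-1/2}$. By Lemma \ref{lem:shift}, this term is $O(\varepsilon^{-3}n^{d-3/2})$. The last term is $O(\varepsilon^{-2}n^{d-1-\delta})$ for some $0<\delta\leq1/2$. As $T_D+\varepsilon$ is uniformly bounded,
$$\sum_k\|X_kP_n\|_2^2\leq C\tr_n(\varrho^2X)\leq Cn^{d-1}\big(\varepsilon^\gamma+\varepsilon^{-3}n^{-\delta}\big).$$
Take $\varepsilon=n^{-\delta/4}$.
\end{proof}

Let $\xi=\sum_j(\xi_j\,dz_j+\xi_{\bar j}\,d\bar z_j)$ be a $1$-form with coefficients in $\C[z,\bar z]$. Write $\xi'$ for the column $(\xi_j)$ and $\xi''$ for the row $(\xi_{\bar j})$. With $\Theta_{ij}=L[S_i^*,S_j]$, define the following elements of $\cC$ modulo negligible operators:
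\begin{align*}
\Theta(\xi,\eta)&=\xi''\Theta\eta'-\eta''\Theta\xi',\\
\Omega(\xi_1,\ldots,\xi_{2k})&=2^{-k}\sum_{\pi\in\mathfrak S_{2k}}\sgn(\pi)\,\Theta(\xi_{\pi(1)},\xi_{\pi(2)})\cdots\Theta(\xi_{\pi(2k-1)},\xi_{\pi(2k)}),\\
\bb(\xi)&=\sum_\alpha(G^\sharp J^*\xi')_\alpha\,b_\alpha+\sum_\alpha(\xi''JG^\sharp)_\alpha\,b_\alpha^*.
\end{align*}
All three are multilinear over $\C[z,\bar z]$. If $T_j\in\mathcal T$ has symbol $f_j$, the Leibniz rule gives $L[T_1,T_2]\equiv\Theta(df_1,df_2)$. Grouping the factors of an antisymmetric sum in pairs, we see that $L^k[T_1,\ldots,T_{2k}]$ belongs to $\cC$ and
\begin{equation}\label{eq:Omega}
L^k[T_1,\ldots,T_{2k}]\equiv\Omega(df_1,\ldots,df_{2k}).
\end{equation}
On $\Sigma$, define the horizontal bracket
$$\{\xi,\eta\}=D^{-1}(\xi''\Pi_H\eta'-\eta''\Pi_H\xi').$$
It is a bounded function by (\ref{eq:horizontal}), and $D^2\{\xi,\eta\}$ is a polynomial.

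\begin{thm}\label{thm:structure}
For all polynomial $1$-forms $\xi$ and $\eta$,
$$D^2\Theta(\xi,\eta)\equiv D^2\{\xi,\eta\}+[\bb(\xi),\bb(\eta)].$$
\end{thm}
\begin{proof}
By Proposition \ref{prop:tangent} and Lemma \ref{lem:jet},
\begin{equation}\label{eq:B}
D^2(1-B)\equiv(\Pi_\parallel+\Pi_\perp)(1-B)(\Pi_\parallel+\Pi_\perp)\equiv D\Pi_\parallel+JG^\sharp\Xi G^\sharp J^*.
\end{equation}
With (\ref{eq:comm}) this gives $D^2\Theta\equiv D\Pi_H+JG^\sharp\Xi G^\sharp J^*$. Since the $b_\alpha$ commute with each other, the last term contributes $[\bb(\xi),\bb(\eta)]$.
\end{proof}

\section{Trace formula for homogeneous quotient modules}

Fix a free ultrafilter $\omega$ on $\mathbb N$, and define
$$\tau(X)=\lim_{n\to\omega}n^{1-d}\tr_nX,\qquad X\in\cC.$$
This functional is positive and vanishes on negligible operators. By Lemma \ref{lem:shift}, its value does not change if $\tr_n$ is replaced by $\tr_{n-k}$ for a fixed $k$. If $X$ and $X'$ have degrees $k$ and $-k$, then $\tr_n(XX')=\tr_{n-k}(X'X)$. Hence $\tau$ is a trace on $\cC$.

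We have $\tau(T_f)=\int f\,d\mu$, where $\mu$ is the weak-$*$ limit of $n^{1-d}K_n\sigma$ along $\omega$. The measure $\mu$ is invariant under the circle action, and Proposition \ref{prop:conc}(a) shows that it is carried by $\Sigma$. By the Cauchy--Schwarz inequality, for each $X\in\cC$ there is a unique $\E X\in L^2(\mu)$ such that
$$\tau(T_fX)=\int f\cdot\E X\,d\mu,\qquad f\in\C[z,\bar z].$$
It satisfies $\E1=1$, $\E(T_fX)=f\,\E X$, $\E(X^*X)\geq0$ and $\E[X,X']=0$.

The next lemma shows that the jets cancel in the trace.

\begin{lem}\label{lem:E}
$\E\,\Omega(\xi_1,\ldots,\xi_{2k})=k!\Pf(\{\xi_j,\xi_l\})$, where $\Pf$ denotes the Pfaffian.
\end{lem}
\begin{proof}
Multiply $\Omega$ by $D^{2k}$ and expand by Theorem \ref{thm:structure}. The terms containing only brackets add up to $k!D^{2k}\Pf(\{\xi_j,\xi_l\})$. In the other terms, pull out the central factors and sum over the permutations of the remaining indices. The result is a combination, with polynomial coefficients, of antisymmetric sums $[\bb(\xi_{j_1}),\ldots,\bb(\xi_{j_{2t}})]$ with $t\geq1$.

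An antisymmetric sum of even length is a sum of commutators:
\begin{equation}\label{eq:even}
[X_1,\ldots,X_{2t}]=\frac12\sum_j(-1)^{j-1}\big[X_j,[X_1,\ldots,\widehat{X_j},\ldots,X_{2t}]\big].
\end{equation}
So $\E$ annihilates these terms. Since $D\neq0$ almost everywhere, the lemma follows.
\end{proof}

Let $\sigma_a$ be the Riemannian measure of $\Sigma_a$. Its mass is $2\pi^d\deg V_a/(d-1)!$.

\begin{prop}\label{prop:measure}
$\mu=(2\pi^d)^{-1}\sum_a\ell_a\sigma_a$.
\end{prop}
\begin{proof}
We first show that $\mu=\sum_ac_a\sigma_a$ for some constants $c_a$. If $d=1$, this follows from circle invariance, so let $d\geq2$. Circle-invariant polynomials $f,g$ are symbols of operators $T,T'\in\mathcal T$ of degree $0$, and $\tr_n[T,T']=0$. By Lemma \ref{lem:E},
$$\int\{df,dg\}\,d\mu=0.$$
Approximation in $C^1$ extends this to all smooth functions $f,g$ on $\mathbb P^{m-1}$. On the K\"ahler manifold $\Sigma_a/S^1$, the bracket is a constant multiple of the Poisson bracket. Take $g$ supported in a Darboux chart, and let $f$ equal a coordinate near the support of $g$. It follows that all first derivatives of $\mu$ vanish in the chart. Since $\Sigma_a$ is connected, $\mu$ is a multiple of $\sigma_a$ there.

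To find $c_a$, we separate the components by multipliers, as in \cite{WZ}. Let $I_a$ be the $\mathfrak p_a$-primary component of $I$. Choose a homogeneous $\varphi\notin\mathfrak p_a$ which lies in all the other components of a primary decomposition. Then $\varphi I_a\subset I$, so multiplication by $\varphi$ on $\cR/I$ factors through $\cR/I_a$. Therefore
$$\operatorname{rank}\big(\varphi(S)P_n\big)\leq\frac{\ell_a\deg V_a}{(d-1)!}\,n^{d-1}+O(n^{d-2}).$$
Let $\psi$ be a polynomial with $\psi(0)=0$ and $0\leq\psi\leq1$ on an interval containing the spectrum of $\varphi(S)^*\varphi(S)$ and the values of $|\varphi|^2$ on $\Sp$. Then
$$\int\psi(|\varphi|^2)\,d\mu=\tau\big(\psi(\varphi(S)^*\varphi(S))\big)\leq\frac{\ell_a\deg V_a}{(d-1)!}.$$
Let $\psi\to1$ away from $0$. Since $\varphi\neq0$ almost everywhere on $\Sigma_a$, we get $\mu(\Sigma_a)\leq\ell_a\deg V_a/(d-1)!$. By (\ref{eq:hilbert}), the two sides have the same sum over $a$. Hence equality holds for each $a$.
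\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By multilinearity we may assume that $T_j$ is a word in $S$ and $S^*$, of degree $k_j$. If $\sum k_j\neq0$, both sides vanish by circle invariance. So assume $\sum k_j=0$.

Let $W_j=[T_1,\ldots,\widehat{T_j},\ldots,T_{2d}]$. For $l\neq j$, let $\epsilon_{jl}$ be the sign of the permutation which lists $j$, then $l$, then the other indices in increasing order. Let $\Pf_{jl}$ be the Pfaffian of the brackets of the $df$'s with those other indices. Expanding $W_j$ by its first factor and using (\ref{eq:Omega}) and Lemma \ref{lem:E}, we find that $L^{d-1}W_jT_j\in\cC$ and
$$(-1)^{j-1}\E(L^{d-1}W_jT_j)=(d-1)!\sum_{l\neq j}\epsilon_{jl}f_jf_l\Pf_{jl}.$$
Since $\tr_t(T_jW_j)=\tr_{t-k_j}(W_jT_j)$, the partial traces of $[T_j,W_j]$ telescope:
$$\lim_{n\to\omega}\tr\big(P_{\leq n}[T_j,W_j]\big)=-k_j\,\tau(L^{d-1}W_jT_j).$$
Put $\Phi=\sum_{j\neq l}\epsilon_{jl}k_jf_jf_l\Pf_{jl}$. By (\ref{eq:even}) and Proposition \ref{prop:measure},
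\begin{equation}\label{eq:left}
\lim_{n\to\omega}\tr\big(P_{\leq n}[T_1,\ldots,T_{2d}]\big)=-\frac{(d-1)!}{4\pi^d}\sum_a\ell_a\int\Phi\,d\sigma_a.
\end{equation}
The right side does not depend on $\omega$, so the ordinary limit exists.

It remains to identify the integral. On $\Sigma_a$ we have $df_j=ik_jf_j\theta+d_Hf_j$, where $\theta$ is dual to the unit vector field $iz$ and $d_H$ is the horizontal differential. By (\ref{eq:horizontal}), the wedge product of the $2d-2$ horizontal differentials with indices other than $j,l$ is $(2i)^{d-1}\Pf_{jl}$ times the volume form of $H_z$. Stokes' theorem for analytic sets \cite{Ch} gives
\begin{align*}
\int_{V_a\cap\mathbb B}df_1\wedge\cdots\wedge df_{2d}
&=\frac1{2d}\sum_l(-1)^{l-1}\int_{\Sigma_a}f_l\,df_1\wedge\cdots\wedge\widehat{df_l}\wedge\cdots\wedge df_{2d}\\
&=-\frac{(2i)^d}{4d}\int\Phi\,d\sigma_a.
\end{align*}
Comparing with (\ref{eq:left}) proves the theorem.
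\end{proof}

\section{Trace class membership of antisymmetric sums}

We first show that the jet operators detect the multiplicities. As in \cite{WZ}, we use the layers of $Q$ defined by the order of vanishing along $V$. Only the first layer is needed.

\begin{prop}\label{prop:detect}
If every $\ell_a$ equals $1$, then every $b_\alpha$ is negligible. Otherwise,
$$\liminf_{n\to\infty}n^{1-d}\sum_\alpha\|b_\alpha P_n\|_2^2>0.$$
\end{prop}
\begin{proof}
Put $I'=\sqrt I$. If every $\ell_a$ equals $1$, the module $I'/I$ has dimension at most $d-1$. Then $b_\alpha P_n$ has rank $O(n^{d-2})$, which proves the first assertion.

Suppose that some $\ell_a>1$. In this proof, primes denote the objects associated with $I'$, using the same $q_\alpha$ and $D$. Put
$$E_n=I'_n\ominus(I'^2)_n,\qquad W_n=I'_n\ominus(I+I'^2)_n\subset E_n\cap Q_n.$$
The module $I'/I'^2$ has rank $c$ along each $V_a$, so $\dim E_n=ch_n'+O(n^{d-2})$. By Nakayama's lemma, $I'/(I+I'^2)$ has nonzero localization at $\mathfrak p_a$ when $\ell_a>1$. Hence $\dim W_n\geq\eta n^{d-1}$ for large $n$, with $\eta>0$.

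The row $Y'=(Y_1',\ldots,Y_m')$ maps $(Q_n')^m$ into $E_{n+1}$, because $\partial_jI'^2\subset I'$. Let $\mathsf Y_n$ denote this map. Since $b_\alpha'=0$, (\ref{eq:B}) gives $D^2B'\equiv D\Pi_\perp$. Thus $D^4(B'^2-B')\equiv0$, and $B'^2\equiv B'$ by Proposition \ref{prop:conc}(d). Together with (\ref{eq:trB}), this yields
$$\|\mathsf Y_n\mathsf Y_n^*-1_{E_{n+1}}\|_2^2=\tr_n\Tr B'^2-2\tr_n\Tr B'+\dim E_{n+1}=o(n^{d-1}).$$
Let $P_W$ be the projection onto $\bigoplus_nW_n$. It follows that
\begin{equation}\label{eq:W}
\sum_j\|P_WY_j'P_n'\|_2^2\geq\dim W_{n+1}-o(n^{d-1})\geq\tfrac12\eta n^{d-1}
\end{equation}
for large $n$.

Define $U_\alpha h=q_\alpha L^{(1-\kappa)/2}h\in I'$ for $h\in Q'$. By (\ref{eq:expand}) and Lemma \ref{lem:fuglede}, the row $U=(U_\alpha)$ is bounded and $U\equiv Y'J$. By Proposition \ref{prop:tangent},
$$Y'D\equiv Y'\Pi_\perp\equiv UG^\sharp J^*.$$
Since $W_n$ and $Q_n'$ lie in $Q_n$, we also have $P_WU_\alpha\equiv P_Wb_\alpha|_{Q'}$. Apply (\ref{eq:cancel}) on $Q'$ to $X=P_WY_j'$, with $\varepsilon$ fixed. Then
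$$\|P_WY_j'P_n'\|_2\leq C\varepsilon^{-1}\sum_\alpha\|b_\alpha P_{n+1-\kappa}\|_2+\big(C\varepsilon^{\gamma/2}+o(1)\big)n^{(d-1)/2}.$$
For small $\varepsilon$, this and (\ref{eq:W}) give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (a) implies (b).

Assume (c). By Proposition \ref{prop:detect}, Theorem \ref{thm:structure} and (\ref{eq:Omega}),
$$L^d[T_1,\ldots,T_{2d}]\,D^{2d}\equiv d!\Pf\big(D^2\{df_j,df_l\}\big).$$
On $\Sigma$, the $2d\times2d$ matrix of brackets has rank at most $2d-2$, by (\ref{eq:horizontal}). So its Pfaffian vanishes there. By Proposition \ref{prop:conc}(b) and (d), the operator $L^d[T_1,\ldots,T_{2d}]$ is negligible. Thus
$$\|[T_1,\ldots,T_{2d}]P_n\|_1=O(n^{-1-\delta})$$
for some $\delta>0$. Summing over $n$ proves (a).

Assume (b). Each of the finitely many sums $X$ in (b) has a fixed degree, so $\sum_n\|XP_n\|_1=\|X\|_1<\infty$. Hence $n\|XP_n\|_1\to0$ along some infinite set of integers, simultaneously for all these $X$. Choose $\omega$ containing this set, and let
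$$\mathcal K=\{X\in\cC:\tau(X^*X)=0\}.$$
This is a two-sided ideal of $\cC$. The operators $L^dX$ are bounded, so they belong to $\mathcal K$. By (\ref{eq:Omega}) and multilinearity, $\Omega(\xi_1,\ldots,\xi_{2d})\in\mathcal K$ for all polynomial $1$-forms $\xi_j$.

For $j\leq2d-2$, take $\xi_j'=\Pi_\parallel v_j$ and $\xi_j''=w_j\Pi_\parallel$, with constant columns $v_j$ and rows $w_j$. Then $\bb(\xi_j)=0$. Since $\Pi_H$ has rank $d-1$ on $\Sigma$, a generic choice makes the polynomial
$$p=\Pf\big(D^2\{\xi_j,\xi_l\}\big)_{j,l\leq2d-2}$$
nonzero at some point of each $\Sigma_a$; for $d=1$ we put $p=1$. By real analyticity and Proposition \ref{prop:measure}, $p\neq0$ almost everywhere for $\mu$.

Take $\xi_{2d-1}=d\bar q_\alpha$ and $\xi_{2d}=dq_\alpha$. Their brackets with every form vanish on $\Sigma$, while $\bb(d\bar q_\alpha)=Db_\alpha^*$ and $\bb(dq_\alpha)=Db_\alpha$. Theorem \ref{thm:structure} and Proposition \ref{prop:conc}(b) give
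$$D^{2d}\Omega(\xi_1,\ldots,\xi_{2d})\equiv d!\,pD^2[b_\alpha^*,b_\alpha].$$
Therefore $|p|^2D^4\,\E([b_\alpha^*,b_\alpha]^2)=0$, and so $[b_\alpha^*,b_\alpha]\in\mathcal K$. In the GNS representation of $\tau$, the operator $b_\alpha$ is then bounded, normal and nilpotent, hence zero. Thus $\tau(b_\alpha^*b_\alpha)=0$ for every $\alpha$, and Proposition \ref{prop:detect} gives (c).
\end{proof}

Combining the two theorems with Wirtinger's formula $\operatorname{vol}(V_a\cap\mathbb B)=\pi^d\deg V_a/d!$, we recover the degree of the variety as an operator trace.

\begin{cor}
If $I$ is a radical homogeneous ideal, then
$$\sum_{j_1<\cdots<j_d}\tr[S_{j_1}^*,S_{j_1},\ldots,S_{j_d}^*,S_{j_d}]=\sum_a\deg V_a.$$
\end{cor}

\begin{rem}
Let $I=(z_2^2)\subset\C[z_1,z_2]$. On $Q_n$, the operator $[S_2^*,S_2]$ has two eigenvalues, asymptotic to $1/n$ and $-1/n$. So it is not in the trace class, although its partial traces tend to $0$. On the polydisc, the quotient by any power of the ideal of a distinguished line is $1$-essentially normal \cite{WZ}. Thus the transversal jets affect the trace in the same way on the two domains, but over the ball they also obstruct trace class membership.
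\end{rem}

\end{document}
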